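# A short proof of the time-correlation exponents for the inverse-gamma polymer with diffusive initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Shen determined, up to constants, the two-time correlation of the free energy of the inverse-gamma polymer with a general diffusive initial condition. We give a short proof of their theorems under weaker hypotheses. The only polymer estimates we quote concern a single point-to-point free energy.

## 1. The result

### The model

Write the point $(t+x,t-x)\in\mathbb Z^2$ as the *site* $v=(t,x)$, with time $t$ and position $x$. Up-right paths then take steps $(\frac12,\pm\frac12)$. For an integer $n$, put $\mathbf n=(n,0)$, which is the point $(n,n)$ of $\mathbb Z^2$.

Fix $\mu>0$. The weights are $Y_v=e^{\psi(\mu/2)}/\Gamma_v$, where the $\Gamma_v$ are i.i.d. Gamma$(\mu)$ and $\psi$ is the digamma function. The constant factor shifts free energies deterministically, so it does not affect correlations.

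Let $Z(u,v)$ be the sum, over paths from $u$ to $v$, of the product of the weights on the path, omitting $Y_u$. Put $L=\log Z$, with $L(u,v)=-\infty$ if there is no path. Then
$$L(u,w)\ge L(u,v)+L(v,w).$$

An *initial condition* is a random function $h:\mathbb Z\to[-\infty,\infty)$, independent of the weights, with $h(0)=0$. Its free energy is
$$F(v)=F^h(v)=\log\sum_{k\in\mathbb Z}e^{h(k)}Z((0,k),v),\qquad F_n=F(\mathbf n).$$
In the notation of [BS], $h(k)=\log W_k$, and $F_n$ is $\log Z^W_{(n,n)}$ plus a constant.

**Notation.** For families of random variables $\xi$ and numbers $s>0$, write
$$\xi\preceq s\quad\text{if}\quad \|\xi^+\|_p\le C_p\,s\ \text{ for every }p<\infty .$$
This bounds only the upper tail. The constants $c,C,C_p$ may depend on $\mu$ and on the constants in the hypotheses, but not on any time or length scale.

### Hypotheses and theorem

For finite $h$, define the outward increments $X_i=h(i)-h(i-1)$ for $i\ge1$ and $X_i=h(i-1)-h(i)$ for $i\le0$. Thus $h(k)$ is the sum of the $X_i$ between $0$ and $k$. All the hypotheses except (H1) presuppose that $h$ is finite.

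- **(H1)** $\max_{|k|\le m}h(k)\preceq\sqrt m$ for $m\ge1$.
- **(H2)** Square-integrable functions of $(X_i)_{i\in I}$ and of $(X_i)_{i\in J}$ have correlation at most $C/\operatorname{dist}(I,J)$ in absolute value.
- **(H3$^\pm$)** $-h(\pm m)\preceq\sqrt m$ for all large $m$.
- **(H4)** For each $K$ there is $\varepsilon>0$ such that $\mathbb P\big(h(j)-h(i)\ge K\sqrt{|j-i|}\big)\ge\varepsilon$ whenever $|j-i|$ is large enough.
- **(H5)** Increasing square-integrable functions of $(X_i)$ have nonnegative covariance.

**Theorem.** *Assume (H1). There are constants $c,C,n_0>0$ such that the following hold.*

*(a) If $N/2\le r\le N-n_0$, then*
$$c\Big(\frac{N-r}{N}\Big)^{2/3}\le 1-\operatorname{Corr}(F_r,F_N)\le C\Big(\frac{N-r}{N}\Big)^{2/3}.$$

*(b) If (H2), (H3$^+$) and (H3$^-$) hold and $n_0\le r\le N$, then*
$$\operatorname{Corr}(F_r,F_N)\le C(r/N)^{1/3}.$$

*(c) If (H2), (H3$^+$), (H4) and (H5) hold and $n_0\le r\le N$, then*
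$$\operatorname{Corr}(F_r,F_N)\ge c(r/N)^{1/3}.$$

This contains Theorems 1.1 and 1.2 of [BS], whose assumptions imply ours as follows.

| Assumption in [BS] | What we use |
|---|---|
| B1, exponential upper tail | (H1) |
| B2(i), mixing at rate $\ell^{-100}$ | (H2) |
| B2(ii), exponential lower tail | (H3) |
| B3(iv), lower bound for the upper tail | (H4) |
| B3(v), unconditional FKG inequality | (H5) |
| B3(i)–(iii), and the conditional FKG inequality in B3(v) | not needed |

Assumption B2(ii) is printed in [BS] for positive indices only. For the upper bound it must be read on both sides of the origin, as we do in (b). The appendix shows that the bound is false otherwise. Parts (a) and (c) hold under either reading.

All our hypotheses hold for independent centred increments whose moments of each order are uniformly bounded and whose variances are bounded below. This follows from the Doob, Marcinkiewicz–Zygmund, Berry–Esseen and Harris inequalities, and it covers Assumption A of [BS].

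### Previous work

Ferrari and Spohn [FS] predicted the time-correlation exponents. For exponential last passage percolation, Ferrari and Occelli [FO] and Basu and Ganguly [BG] treated droplet data, and Basu, Ganguly and Zhang [BGZ] treated flat data. The paper [FO] also covers stationary data and, for nearby times, its multiples.

At positive temperature, droplet data were treated in [CGH] for the KPZ equation and in [BSS] for the inverse-gamma polymer. Shen [Sh] proved an upper bound for flat data. For general diffusive data the result is due to Basu and Shen [BS], and theirs is the only proof I know.

### What is new

Besides one-point estimates, the proof in [BS] imports interval-to-line tails, transversal fluctuation estimates, lower tails for polymers confined to parallelograms, local fluctuation estimates, and exit-point estimates for the stationary polymer. We quote none of these. There are three simplifications.

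1. Doob's inequality controls free energies over a whole space-time box at once. With one crossing inequality, this shows that (H1) is preserved by the dynamics, and (a) follows.
2. For (b), we approximate $F_r$ from inside a box and $F_N$ from outside it. Each approximation has a lower cutoff built in, so no lower tail of a restricted partition function is needed.
3. For (c), we subtract from $F_N$ an explicit bounded function that leaves it increasing. This replaces the nine-event construction and the conditional variance estimates of [BS], and removes all the conditional hypotheses.

Several ideas are borrowed. Stepping beyond a box to control all its points comes from [BSSly]. Comparison with a tilted stationary model follows [CP] and [BS]. The variance argument for (a) follows [BG, BSS, BS]. Telescoping a covariance over growing regions appears in [BBF, BS]. Subtracting a dominated function before applying FKG is in the spirit of Newman [N].

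## 2. Inputs

We quote two facts about the point-to-point polymer.

**(P1)** *There are a deterministic function $\Lambda$ and constants $\gamma_1,\gamma_2>0$ such that, for all sites $v=(t,x)$ with $t\ge1$ and $|x|\le t/2$,*
$$|L(\mathbf 0,v)-\Lambda(v)|\preceq t^{1/3},\qquad -\gamma_2\,x^2/t\le\Lambda(v)\le-\gamma_1\,x^2/t .$$

**(P2)** *For every $K$, $\ \liminf_{n\to\infty}\mathbb P\big(L(\mathbf 0,\mathbf n)\ge Kn^{1/3}\big)>0$.*

Here $\Lambda$ is Seppäläinen's limit shape [Se], which in our normalization is
$$\Lambda(t,x)=\min_{|\theta|<\mu/2}\big\{2t\psi(\tfrac\mu2)-(t+x)\psi(\tfrac\mu2-\theta)-(t-x)\psi(\tfrac\mu2+\theta)\big\}.$$
Its quadratic bounds are calculus; see [BSS, §3.2]. The moment bound in (P1) follows by integrating the moderate deviation estimate
$$\mathbb P\big(|L(\mathbf 0,v)-\Lambda(v)|\ge zt^{1/3}\big)\le Ce^{-c\min(z^{3/2},\,zt^{1/3})},$$
which holds uniformly in directions bounded away from the axes. This estimate and (P2) are in [BSS, §3.3.1]. They are also inputs to [BS].

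We also use the stationary initial conditions of [Se].

**(P3)** *Let $0\le\theta\le\mu/4$. Let $g$ be a two-sided random walk with $g(0)=0$ and steps $g(k)-g(k-1)$ distributed as $\log(Q/P)$, where $P\sim\mathrm{Gamma}(\frac\mu2-\theta)$ and $Q\sim\mathrm{Gamma}(\frac\mu2+\theta)$ are independent. Then $k\mapsto F^g(r,k)-F^g(r,0)$ has the law of $g$ for every integer $r\ge0$.*

To see this, suppose that across the two predecessors of each site $v$ at a given time, the increment of $F^g$ is $\log(Q_v/P_v)$, with independent pairs $(P_v,Q_v)$ as above. Put
$$(P_v',Q_v')=\frac{\Gamma_v}{P_v+Q_v}(P_v,Q_v).$$
By beta–gamma algebra, the new pairs have the same joint law as the old ones. The increment from $v$ to its right neighbour $w$ is $\log(Q'_v/P'_w)$, so (P3) follows by induction.

The mean step $d=\psi(\frac\mu2+\theta)-\psi(\frac\mu2-\theta)$ can be any small positive number. By the Doob and Marcinkiewicz–Zygmund inequalities, the centred walk $\bar g(k)=g(k)-dk$ satisfies, uniformly in $\theta$,
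$$\max_{|k|\le m}|\bar g(k)|\preceq\sqrt m. \tag{1}$$

Finally, we need an elementary fact. For a fixed $c>0$ and variables indexed by integers $j$,
$$\eta_j\preceq(1+|j|)s\ \text{ uniformly in }j\quad\Longrightarrow\quad\sup_j(\eta_j-cj^2s)\preceq s. \tag{2}$$
Indeed, $((\eta-y)^+)^p\le(\eta^+)^{2p+2}y^{-p-2}$ for $y>0$. So for $j\ne0$, the positive part of the $j$th term has $p$th moment at most $C_ps^pj^{-2}$, which is summable.

## 3. Maxima over boxes

For an integer $s\ge1$, let $B_s$ be the set of sites with
$$0\le t\le s^3,\qquad |x|\le s^2 .$$
Let $\mathcal F_t$ be generated by $h$ and the weights at times at most $t$.

**Lemma 1.**

*(i) Let $y$ be a constant. If $F(3s^3,0)+y\preceq s$, then $\max_{B_s}F+y\preceq s$. This does not require $h(0)=0$.*

*(ii) Let $w$ be a site, and let $\xi$ depend only on the weights at times greater than $s^3$. If $L((-2s^3,0),w)-\xi\preceq s$, then $\max_{v\in B_s}L(v,w)-\xi\preceq s$.*

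*Proof.* (i) Put $u=(3s^3,0)$ and let $v=(t,x)\in B_s$. We have $F(u)\ge F(v)+L(v,u)$. The last term is independent of $\mathcal F_t$ and has mean at least $-Cs$ by (P1). Hence
$$F(v)+y\le \mathbb E\big[(F(u)+y)^+\,\big|\,\mathcal F_t\big]+Cs .$$
Apply Doob's $L^p$ inequality to the martingale on the right.

(ii) Put $u=(-2s^3,0)$. Use $L(u,w)\ge L(u,v)+L(v,w)$ in the same way, now conditioning on the weights at times greater than $t$. ∎

**Lemma 2.** *There is $\kappa>0$ such that, for all $n\geq1$,*
$$\Xi_n:=\max_{v=(t,x),\ 0\le t\le n}\big\{L(v,\mathbf n)+\kappa x^2/n\big\}\preceq n^{1/3}.$$

*Proof.* Let $s=\lceil n^{1/3}\rceil$, so that $n\le s^3\le8n$. Only sites with $|x|\le n$ matter. They are covered by the boxes $B_s+(0,js^2)$ with $|j|s^2\le n$. For these $j$, (P1) gives
$$L((-2s^3,js^2),\mathbf n)+cj^2s\preceq s .$$
By Lemma 1(ii) and translation invariance,
$$\max_{v\in B_s+(0,js^2)}L(v,\mathbf n)+cj^2s\preceq s .$$
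On this box $x^2/n\le16(j^2+1)s$. Take $\kappa=c/32$ and apply (2). ∎

**Lemma 3.** *Assume (H1). For $b\ge0$, let $F^{[b]}$ be the free energy restricted to starting points $|k|\ge b$. Then*
$$\max_{B_s}F^{[b]}+b/s\preceq s .$$
*In particular, $\max_{B_s}F\preceq s$ and $|F_n|\preceq n^{1/3}$.*

*Proof.* With $n=3s^3$,
$$F^{[b]}(\mathbf n)+b/s\le\log(2n+1)+\Xi_n+\sup_k\big\{h(k)+|k|/s-\kappa k^2/n\big\}.$$
Split the supremum into the ranges $js^2\le|k|<(j+1)s^2$. By (H1) and (2), it is $\preceq s$. Lemmas 2 and 1(i) now give the first claim.

Taking $b=0$ gives the two upper bounds. The lower bound on $F_n$ follows from $F_n\ge L(\mathbf 0,\mathbf n)$ and (P1). ∎

## 4. Nearby times

**Proposition 4.** *If $h$ satisfies (H1), then so does $h_r(k)=F(r,k)-F_r$, uniformly in the integer $r\ge0$. Consequently,*
$$|F_N-F_r|\preceq(N-r)^{1/3}\qquad(0\le r<N). \tag{3}$$

*Proof.* The difference $F_N-F_r$ is the free energy after time $N-r$ from the initial condition $h_r$, which is independent of the later weights. So (3) follows from the first assertion and Lemma 3.

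By left–right symmetry, it suffices to prove
$$\Delta:=\max_{0\le k\le m}h_r(k)\preceq\sqrt m .$$
Lemma 3 gives $\Delta\preceq\sqrt m+r^{1/3}$. We may therefore assume that $r$ is large and $m\le r^{2/3}$. We show that, for every $p$,
$$\mathbb P(\Delta>Cz^2\sqrt m)\le C_pz^{-p}\qquad(z\ge1). \tag{4}$$
For $z\ge r^{1/4}$, this follows from $\Delta\preceq r^{1/3}\le z^{4/3}$ and Markov's inequality.

Now let $1\le z\le r^{1/4}$, and put
$$b=\lceil zr^{2/3}\rceil,\qquad d=(4\gamma_2+1)\,b/r .$$
Since $b/r\le2r^{-1/12}$ is small, (P3) provides a walk $g$ with mean step $d$. We run it with the same weights as $h$. Write
$$Z^h(k)=e^{F^h(r,k)}=Z^h_{<}(k)+Z^h_{\ge}(k),$$
splitting according to whether the starting point is $<b$ or $\ge b$. Do the same for $g$.

If $i<b\le j$ and $k\ge0$, a path from $(0,i)$ to $(r,k)$ must meet a path from $(0,j)$ to $(r,0)$. Exchanging the two paths after their first meeting is injective and preserves the product of their weights. Hence
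$$Z^h_<(k)\,Z^g_\ge(0)\le Z^h(0)\,Z^g(k). \tag{5}$$

We claim that, outside an event of probability at most $C_pz^{-p}$,
$$\max_{0\le k\le m}Z^h_\ge(k)\le Z^h(0)\qquad\text{and}\qquad Z^g_<(0)\le Z^g_\ge(0). \tag{6}$$

Let $s=\lceil r^{1/3}\rceil$. If the first inequality fails, then
$$\Big(\max_{B_s}F^{[b]}+b/s\Big)-F_r>b/s\ge zs/4 .$$
The left side is $\preceq s$ by Lemma 3.

For the second inequality, note that
$$\log Z^g_<(0)\le db+F_r^{\bar g},\qquad \log Z^g_\ge(0)\ge2db+\bar g(2b)+L((0,2b),\mathbf r).$$
So if it fails, then
$$F_r^{\bar g}-\bar g(2b)-\big[L((0,2b),\mathbf r)+4\gamma_2b^2/r\big]>b^2/r\ge z\sqrt b .$$
The left side is $\preceq\sqrt b$ by (1), Lemma 3 and (P1). Markov's inequality proves the claim.

When (6) holds, (5) gives
$$\frac{Z^h(k)}{Z^h(0)}\le1+2\,\frac{Z^g(k)}{Z^g(0)}\qquad(0\le k\le m),$$
and therefore
$$\Delta\le\log3+\max_{0\le k\le m}\big(F^g(r,k)-F^g(r,0)\big).$$
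By (P3), the last maximum has the law of $\max_{0\le k\le m}g(k)$, which is at most $dm+\max_{0\le k\le m}\bar g(k)$. Since $dm\le Cz\sqrt m$, estimate (1) gives (4). ∎

**Proof of (a).** Let $r\ge0$, and suppose that $n=N-r$ is large. By (3), there is a constant $K$ such that
$$\mathbb E[F_N-F_r\mid\mathcal F_r]\le Kn^{1/3}$$
with probability at least $\frac12$. By (P2), the independent event $L(\mathbf r,\mathbf N)\ge(K+1)n^{1/3}$ has probability at least $c$. Since $F_N-F_r\ge L(\mathbf r,\mathbf N)$, on both events we have $F_N-\mathbb E[F_N\mid\mathcal F_r]\ge n^{1/3}$. Thus
$$\mathbb E\operatorname{Var}(F_N\mid\mathcal F_r)\ge c(N-r)^{2/3}. \tag{7}$$
Taking $r=0$ and using Lemma 3, we obtain
$$cn^{2/3}\le\sigma_n^2:=\operatorname{Var}F_n\le Cn^{2/3}\qquad(n\ge n_0). \tag{8}$$

Now let $N/2\le r\le N-n_0$ and $\rho=\operatorname{Corr}(F_r,F_N)$. By (3),
$$2(1-\rho)\sigma_r\sigma_N\le\operatorname{Var}(F_N-F_r)\le C(N-r)^{2/3}.$$
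By (7), since $F_r$ is $\mathcal F_r$-measurable,
$$2(1-\rho)\sigma_N^2\ge(1-\rho^2)\sigma_N^2=\min_{\lambda\in\mathbb R}\operatorname{Var}(F_N-\lambda F_r)\ge c(N-r)^{2/3}.$$
Together with (8), these prove (a). ∎

By (8), parts (b) and (c) amount to bounding $\operatorname{Cov}(F_r,F_N)$ above and below by constant multiples of $r^{2/3}$.

## 5. Distant times: the upper bound

Let $\mathcal I_s$ be generated by the weights in $B_s$ and the increments $X_i$ with $-s^2<i\le s^2$. Let $\mathcal O_s$ be generated by all the other weights and increments.

**Lemma 5 (approximation from inside).** *Assume (H1) and $s^3\ge r\geq1$. There is an $\mathcal I_s$-measurable $U_s$ with*
$$\|F_r-U_s\|_2\le Cr/s^2,$$
*and $U_s=F_r$ when $s^2\ge r$.*

*Proof.* If $s^2\ge r$, then $F_r$ is itself $\mathcal I_s$-measurable. Otherwise, split $e^{F_r}=Z_{\rm in}+Z_{\rm ex}$ according to whether the path stays in $B_s$. Put
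$$y=\frac{\kappa s^4}{2r},\qquad U_s=\max\{\log Z_{\rm in},-y\}.$$
Every path counted in $Z_{\rm ex}$ visits a site with $|x|=s^2$ and $0\le t\le r$. By Lemmas 2 and 3,
$$\log Z_{\rm ex}+2y\le\log(2r+2)+\max_{B_s}F+\Xi_r\preceq s .$$
Moreover,
$$|F_r-U_s|\le\log2+(\log Z_{\rm ex}+y)^++(-F_r-y)^+ .$$
Each of the last two terms has the form $(\eta-y)^+\le(\eta^+)^2/y$ with $\eta\preceq s$. So each has $L^2$ norm at most $Cs^2/y\le Cr/s^2$. Finally, $\log2\le r/s^2$. ∎

**Lemma 6 (approximation from outside).** *Assume (H1) and (H3$^\pm$). For all $s$ above a constant and all $N\ge1$, there is an $\mathcal O_s$-measurable $V_s$ with*
$$\|F_N-V_s\|_2\le Cs,$$
*and $V_s=0$ when $s^3>N$.*

*Proof.* The case $s^3>N$ follows from Lemma 3. Otherwise, put $o=(s^3,0)$.

Apply (3) backwards in time from $\mathbf N$, with the initial condition equal to $-\infty$ away from $0$. Reversal changes only which endpoint weight is omitted, and $|\log Y_v|\preceq1$. This gives
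$$L((-2s^3,0),\mathbf N)-L(o,\mathbf N)\preceq s .$$
By Lemmas 1(ii) and 3, it follows that
$$\zeta:=\log|B_s|+\max_{B_s}F+\max_{v\in B_s}L(v,\mathbf N)-L(o,\mathbf N)\preceq s .$$

Let $Z_{\rm av}$ be the contribution to $e^{F_N}$ of the paths that avoid $B_s$. Splitting every other path at a site of $B_s$, we get
$$\max\{Z_{\rm av},\,Z(\mathbf 0,o)Z(o,\mathbf N)\}\le e^{F_N}\le Z_{\rm av}+e^\zeta Z(o,\mathbf N).$$
Hence $V'=\log(Z_{\rm av}+Z(o,\mathbf N))$ satisfies
$$|F_N-V'|\le\log2+|L(\mathbf 0,o)|+\zeta^+\preceq s .$$

The paths in $Z_{\rm av}$ start at points with $|k|>s^2$. Define $V_s$ in the same way as $V'$, but with $h(k)$ replaced by $h(k)-h(s^2)$ for $k>s^2$ and by $h(k)-h(-s^2)$ for $k<-s^2$. Then $V_s$ is $\mathcal O_s$-measurable, and
$$|V_s-V'|\le|h(s^2)|+|h(-s^2)|\preceq s .\qquad∎$$

**Proof of (b).** Let $U$ be $\mathcal I_s$-measurable and let $V$ be $\mathcal O_{s'}$-measurable, where $s'\ge2s$. The variables $\mathbb E[U\mid Y]$ and $\mathbb E[V\mid Y]$ depend on disjoint sets of weights, so they are independent. Applying (H2) with the weights fixed, and then Cauchy–Schwarz, gives
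$$|\operatorname{Cov}(U,V)|=|\mathbb E\operatorname{Cov}(U,V\mid Y)|\le C(s')^{-2}\|U\|_2\|V\|_2 . \tag{9}$$

Write $F_N$ as the finite sum
$$F_N=(F_N-V_{2s})+\sum_{j\ge1}\big(V_{2^js}-V_{2^{j+1}s}\big).$$
The $j$th summand is $\mathcal O_{2^js}$-measurable and has norm at most $C2^js$. Use Cauchy–Schwarz for the first term and (9) for the others. For large $s$ this gives
$$|\operatorname{Cov}(U,F_N)|\le Cs\,\|U\|_2\qquad\text{for every }U\in L^2(\mathcal I_s). \tag{10}$$

Now put $s_j=2^j\lceil r^{1/3}\rceil$, and write $F_r$ as the finite sum
$$F_r=U_{s_0}+\sum_{j\ge1}\big(U_{s_j}-U_{s_{j-1}}\big).$$
By Lemmas 3 and 5, the term with index $j\ge0$ is $\mathcal I_{s_j}$-measurable and has norm at most $Cr/s_j^2$. By (10),
$$\operatorname{Cov}(F_r,F_N)\le C\sum_{j\ge0}r/s_j\le Cr^{2/3}.\qquad∎$$

## 6. Distant times: the lower bound

Each $F_n$ is an increasing function of the increments $X$ and the weights $Y$. By Harris's inequality for $Y$ and (H5) for $X$, increasing square-integrable functions of $(X,Y)$ have nonnegative covariance.

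For $y>0$, define the ramp
$$\varphi_y(\xi)=\min\{(\xi-2y)^+,\,y\}.$$
If $\mathbb E\eta\le y$ and $\mathbb E[\eta\mid\xi]\ge\xi-y$, then
$$\operatorname{Cov}(\varphi_y(\xi),\eta)\ge\mathbb E\big[\varphi_y(\xi)(\xi-2y)\big]\ge y^2\,\mathbb P(\xi\ge3y). \tag{11}$$

### Bounded ratio

Fix $M$, and let $r\le N\le Mr$. We have $F_N\ge F_r+L(\mathbf r,\mathbf N)$, and the two summands are independent. So by (P1) and Lemma 3, (11) applies with $\xi=F_r$, $\eta=F_N$ and $y=CN^{1/3}$.

Since $F_r-\varphi_y(F_r)$ is increasing, (P2) gives, for all large $r$,
$$\operatorname{Cov}(F_r,F_N)\ge\operatorname{Cov}(\varphi_y(F_r),F_N)\ge y^2\,\mathbb P\big(L(\mathbf 0,\mathbf r)\ge3y\big)\ge c(M)\,r^{2/3}.$$

### Large ratio

It remains to treat $N/r$ larger than a constant of our choice. Below, $o(\cdot)$ refers to $N/r\to\infty$, uniformly in large $r$. Put
$$m=\lceil r^{2/3}\rceil,\qquad s=\lceil(rN)^{1/6}\rceil,\qquad \ell=2s^2,\qquad a=\lceil N^{2/3}\rceil .$$
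Then $r^{1/3}=o(s)$ and $s=o(N^{1/3})$, and we may assume $m\le s^2<\ell\le a/2$.

Let $f=\mathbb E[F_r\mid h]-\mathbb EF_r$. This is a centred increasing function of $X$, with $\|f\|_2\le Cr^{1/3}$.

**Step 1: $F_r$ is correlated with a ramp in $h(m)$.** Since $F_r\ge h(m)+L((0,m),\mathbf r)$, inequality (11) applies with $\xi=h(m)$, $\eta=F_r$ and $y=Cr^{1/3}$. Fix this $y$ and put $\varphi=\varphi_y(h(m))$. By (H4),
$$\mathbb E[f\varphi]=\operatorname{Cov}(\varphi,F_r)\ge cr^{2/3}. \tag{12}$$

**Step 2: distant increments can make the long polymer start to the right of $m$.** Define $h^-(k)=h(k)-h(-\ell)$ for $k\le-\ell$, and $h^-(k)=0$ otherwise. By (H5), for $z>0$ and $n\geq1$,
$$\mathbb P\big(h(-\ell)\ge0\big)\ \mathbb P\Big(\max_{|k|\le n}h^-(k)\ge z\Big)\le\mathbb P\Big(\max_{|k|\le n}h(k)\ge z\Big).$$
The first factor is bounded below by (H4). So $h^-$ satisfies (H1), uniformly in large $\ell$.

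By Lemma 3 and (P1), we can fix $K$ so that
$$D_0=\big\{F_N^{h^-}-L((0,a),\mathbf N)\le KN^{1/3}\big\}$$
has probability at least $\frac12$. By (H4),
$$R_0=\big\{h(a)-h(\ell)\ge(K+2)N^{1/3}\big\}$$
has probability at least a constant $\varepsilon>0$.

With the weights fixed, $D_0$ depends only on $(X_i)_{i\le-\ell}$. The event $R_0$ depends only on $(X_i)_{i>\ell}$. So (H2) gives
$$\mathbb P(D_0\cap R_0)\ge\varepsilon/2-o(1). \tag{13}$$

Now set
$$D=D_0\cap\Big\{\max_{|k|\le\ell}h(k)\le N^{1/3}\Big\},\qquad R=R_0\cap\big\{h(\ell)\ge-N^{1/3}\big\}.$$
The two added conditions have probability $1-o(1)$, by (H1) and (H3$^+$). On $D\cap R$,
$$\log\sum_{k<m}e^{h(k)}Z((0,k),\mathbf N)\le F_N^{h^-}+N^{1/3}\le h(a)+L((0,a),\mathbf N).$$
So the starting points $k\ge m$ contribute at least half of $e^{F_N}$. For $i\ge1$, the derivative $\partial F_N/\partial X_i$ is the fraction of $e^{F_N}$ contributed by $k\ge i$. Hence
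$$\frac{\partial F_N}{\partial X_i}\ge\frac12\quad\text{on }D\cap R,\qquad 1\le i\le m. \tag{14}$$

**Step 3: subtract the ramp from $F_N$.** Define
$$G=y\,\mathbf 1_{D\setminus R}+\varphi\,\mathbf 1_{D\cap R}.$$
We claim that, with the weights fixed, $F_N-G/2$ is increasing in $X$.

The event $D$ is decreasing in $X$, and $R$ is increasing. So as one coordinate $X_i$ increases, the configuration passes through $D\setminus R$, then $D\cap R$, then $D^c$. Some of these stages may be empty.

On these stages $G$ equals $y$, $\varphi$ and $0$ respectively. Since $0\le\varphi\le y$, all jumps of $G$ are downward. Within a stage, $G$ can increase only on $D\cap R$, only if $1\le i\le m$, and at rate at most $1$. By (14), $F_N$ then increases at rate at least $\frac12$. This proves the claim.

Apply Harris's inequality with $h$ fixed, and then (H5) to $f$ and $F_N-G/2$ with the weights fixed. This gives
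$$\operatorname{Cov}(F_r,F_N)\ge\mathbb E[fF_N]\ge\tfrac12\,\mathbb E[fG]. \tag{15}$$

**Step 4: evaluate $\mathbb E[fG]$.** Let $\tilde f=\mathbb E[U_s\mid h]-\mathbb EU_s$. By Lemma 5,
$$\|f-\tilde f\|_2\le Cr/s^2=o(r^{1/3}).$$
Replacing $D,R$ by $D_0,R_0$ changes $G$ by $o(r^{1/3})$ in $L^2$. Therefore
$$\mathbb E[fG]=y\,\mathbb E\big[\tilde f\,\mathbf 1_{D_0\setminus R_0}\big]+\mathbb E\big[\tilde f\varphi\,\mathbf 1_{D_0\cap R_0}\big]+o(r^{2/3}).$$

The variables $\tilde f$ and $\varphi$ depend only on the $X_i$ with $|i|\le s^2$. With the weights fixed, the two indicators depend only on the $X_i$ with $|i|\ge2s^2$. By (H2), both terms factorize with an error of at most $Cs^{-2}r^{2/3}$. Since $\mathbb E\tilde f=0$, we obtain
$$\mathbb E[fG]=\mathbb P(D_0\cap R_0)\,\mathbb E[f\varphi]+o(r^{2/3}).$$

By (12), (13) and (15), there is a constant $M$ such that $\operatorname{Cov}(F_r,F_N)\ge cr^{2/3}$ for all large $r$ and all $N\ge Mr$. The bounded-ratio argument covers $N\le Mr$. This proves (c) and completes the proof of the theorem. ∎

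## Appendix: part (b) needs the lower tail on both sides

This example is not used above. Let the $X_i$ with $i\ne0$ be independent standard Gaussians. Independently, let $X_0=-\xi$, where $\mathbb P(\xi>u)=1/\log(e+u)$ for $u\ge0$. Assumptions B1 and B2(i) of [BS] hold, and so does B2(ii) for positive indices.

Write $F_N=\log(e^{A_+}+e^{A_--\xi})$, separating the starting points $k\ge0$ from $k<0$. Let $a=\lceil N^{2/3}\rceil$. By Lemma 3 and (P1), there is $K$ such that
$$A_+-L((0,-a),\mathbf N)\le KN^{1/3}$$
with probability at least $\frac12$. The variable $h(-a)+\xi$ is a centred Gaussian of variance $a-1$, independent of this event. Hence $A_-\ge A_++2N^{1/3}$ with probability bounded below.

Put $q_n(u)=\mathbb E[F_n\mid\xi=u]$, a strictly decreasing function of $u$. The preceding estimate gives $q_N(1)-q_N(N)\ge cN^{1/3}$ for large $N$. By Harris's inequality, for fixed $r$,
$$\begin{aligned}\operatorname{Cov}(F_r,F_N)&\ge\operatorname{Cov}(q_r(\xi),q_N(\xi))\\&\ge\mathbb P(\xi\le1)\,\mathbb P(\xi\ge N)\,\big(q_r(1)-q_r(2)\big)\big(q_N(1)-q_N(N)\big)\\&\ge c_r\,N^{1/3}/\log N .\end{aligned}$$
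This is unbounded in $N$, so the conclusion of (b) fails.
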